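\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\uppermu}{{\overline{\mu}}}
\newcommand{\weak}{{\operatorname{weak}}}
\newcommand{\BOX}{{\operatorname{Box}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\del}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Squarefree values of polynomials]{A short proof of Poonen's theorem on squarefree values of polynomials}
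\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11N32; Secondary 11C08}

\begin{abstract}
Poonen used the $abc$ conjecture to find the density of points of $\Z^n$ at which a given polynomial has a squarefree value. He also proved, unconditionally, the analogue over $\F_q[t]$ and the corresponding formulas for relatively prime values. We give short, self-contained proofs of these results. The main step is to average the sum of $1/p$ over the large primes $p$ dividing a polynomial value. This yields Ekedahl's sieve in boxes of every shape, with no algebraic geometry.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $f \in \Z[x_1,\dots,x_n]$ have $c_p$ zeros in $(\Z/p^2)^n$. The value $f(a)$ is squarefree when it passes the test $p^2 \nmid f(a)$ for every prime $p$. Any finitely many of these tests are independent, so the natural prediction for the density of such $a$ is
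$$\prod_p (1-c_p/p^{2n}).$$
To confirm it, one must show that few $a$ fail the test at a large prime.

For $n=1$, Hooley~\cite{hooley} did this for cubics. Granville~\cite{granville} did it in every degree under the $abc$ conjecture, which asserts that coprime positive integers with $a+b=c$ satisfy $c \ll_\epsilon \rad(abc)^{1+\epsilon}$ for each $\epsilon>0$. (Here $\rad r$ is the product of the primes dividing $r$.) Poonen~\cite{poonen} extended Granville's theorem to all $n$, and proved a version over $\F_q[t]$ that needs no conjecture.

The longest argument in~\cite{poonen} is the proof of Lemma~5.1 there. That lemma extends a result of Ekedahl~\cite{ekedahl} to boxes with unrelated side lengths: the values of relatively prime polynomials seldom share a large prime factor. Its proof uses a double induction, $n+1$ ranges of primes, stratifications by fiber dimension, and uniform point counts in algebraic families. The later treatments known to us do not replace it. Those in~\cite{bhargava,bodin-debes,bdw} use regions governed by a single parameter, and the bound for general boxes in~\cite[Lemma~2.1]{browning-hb} loses a factor of the logarithm of the volume.

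Our proof is simpler in three places.

\begin{enumerate}
\item We first show that the sum of $1/p$ over the large primes dividing a polynomial value is usually small (Lemma~\ref{weight}). Ekedahl's sieve follows at once, with a bound that is uniform in the shape of the box (Lemma~\ref{commonprime}). Both proofs are short inductions that count only roots of one-variable polynomials. This reverses the order of~\cite{poonen}, where an estimate like Lemma~\ref{weight} is deduced from the sieve in the proof of Lemma~6.2.
\item We discard the primes dividing $\del f/\del x_n$ before restricting $f$ to lines. One bound then holds on every line. There are no exceptional lines to remove and no Euler products to average.
\item We do not quote Granville's theorem or Belyi's theorem. The lower bound for radicals that we need is derived from the $abc$ conjecture by a direct induction (Lemma~\ref{radical}).
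\end{enumerate}

The first of these is the main new point, and many of the ingredients are old. Eliminating a variable and counting the large prime factors of the result is the standard approach to Ekedahl's sieve. An induction on the set of coefficients appears in~\cite[\S3]{bodin-debes}, and reciprocal sums over the primes dividing a resultant appear in~\cite[\S3.1]{carmon}. The splitting in~(2) is a variant of Bhargava's distinction between ``mod~$p$'' and ``mod~$p^2$'' reasons~\cite{bhargava}. Lemma~\ref{radical} is due to Elkies~\cite{elkies} and Langevin~\cite{langevin}, and our proof of it condenses Belyi's constructions~\cite{belyi1,belyi2}. Applying it to a product of translates is Granville's idea. The substitution of $p$th powers in Section~\ref{Fqtsection} is Poonen's.

One hypothesis in~\cite[Theorem~3.2]{poonen} is misstated. It asks that $x_n$ appear in $f$, but the proof there needs $x_n$ to appear in each irreducible factor of $f$. We prove the theorem with the latter hypothesis, and we obtain the literal statement only for $n \le 2$. The remark in Section~\ref{theorems} shows that the literal statement contains a problem that~\cite{poonen} itself leaves open. We do not revisit the supplementary Theorems 3.5 and~8.1 of~\cite{poonen}, on square classes and on other rings of functions.

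\section{Densities}
\label{definitions}

We keep the notation of~\cite{poonen}. The ring $A$ is $\Z$ or $\F_q[t]$, with fraction field $K$, and $\pp$ runs over its nonzero primes. Put $|\pp|=\#(A/\pp)$, put $|r|=\#(A/r)$ for $r \ne 0$, and put $|0|=0$. Let $\BOX(B)$ be the set of $r \in A$ with $|r| \le B$, with the extra condition $r>0$ if $A=\Z$. The symbols $\Prob$ and $\E$ denote probability and expectation for a uniformly random point
$$a=(a_1,\dots,a_n) \in \BOX(B_1) \times \dots \times \BOX(B_n).$$
We abbreviate $(a_1,\dots,a_{n-1})$ to $\hat a$.

A set $\calS \subseteq A^n$ has three upper densities:
\begin{align*}
\uppermu(\calS) &:= \limsup_{B_1,\dots,B_n \to \infty} \Prob(\calS), \\
\uppermu_n(\calS) &:= \limsup_{B_1,\dots,B_{n-1} \to \infty} \ \limsup_{B_n \to \infty} \Prob(\calS), \\
\uppermu_\weak(\calS) &:= \max_{\sigma \in S_n} \ \limsup_{B_{\sigma(1)} \to \infty} \cdots \limsup_{B_{\sigma(n)} \to \infty} \Prob(\calS).
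\end{align*}
Each is monotone, finitely subadditive, and at most $\uppermu$. Let $\nu$ be one of $\mu$, $\mu_n$, $\mu_\weak$. The lower density of $\calS$ is $1-\overline{\nu}(A^n \setminus \calS)$. When it equals $\overline{\nu}(\calS)$, we call this number $\nu(\calS)$.

The following standard lemma reduces each of the theorems to an estimate for large primes.

\begin{lemma}
\label{truncation}
For each $\pp$, let $\Omega_\pp \subseteq A^n$ be a union of residue classes modulo $\pp^2$, and put $\delta_\pp=\mu(\Omega_\pp)$. Suppose that
$$\eta_M := \overline{\nu}\Bigl(\bigcup_{|\pp| \ge M} \Omega_\pp\Bigr) \longrightarrow 0 \qquad \text{as $M \to \infty$.}$$
Then $\calS := A^n \setminus \bigcup_\pp \Omega_\pp$ satisfies $\nu(\calS)=\prod_\pp (1-\delta_\pp)$. The product vanishes only if one of its factors does.
\end{lemma}

\begin{proof}
Put $\pi_M=\prod_{|\pp|<M}(1-\delta_\pp)$. By the Chinese Remainder Theorem, $\mu(\bigcup_{|\pp|<M}\Omega_\pp)=1-\pi_M$. Hence $\overline{\nu}(\calS) \le \pi_M$ and $\overline{\nu}(A^n \setminus \calS) \le 1-\pi_M+\eta_M$, and we let $M \to \infty$. In the same way $\prod_{M \le |\pp|<M'}(1-\delta_\pp) \ge 1-\eta_M$ for all $M'$, which gives the last assertion.
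\end{proof}

\section{Theorems}
\label{theorems}

\begin{theorem}[Relatively prime values]
\label{coprimetheorem}
Suppose that $f,g \in A[x_1,\dots,x_n]$ have gcd $1$ in $K[x_1,\dots,x_n]$, and have $b_\pp$ common zeros in $(A/\pp)^n$. Then
$$\mu\bigl(\{\, a \in A^n : \gcd(f(a),g(a))=1 \,\}\bigr) = \prod_\pp (1-b_\pp/|\pp|^n).$$
\end{theorem}

For $f \in A[x_1,\dots,x_n]$, write $\calS_f$ for the set of $a \in A^n$ with $f(a)$ squarefree, and $c_\pp$ for the number of zeros of $f$ in $(A/\pp^2)^n$.

\begin{theorem}[Squarefree values over $\Z$]
\label{Ztheorem}
Suppose that the $abc$ conjecture holds, and that $f \in \Z[x_1,\dots,x_n]$ is squarefree in $\Q[x_1,\dots,x_n]$.
\begin{enumerate}
\item[(i)] If every nonconstant irreducible factor of $f$ involves $x_n$, then $\mu_n(\calS_f)=\prod_p (1-c_p/p^{2n})$.
\item[(ii)] In all cases, $\mu_\weak(\calS_f)=\prod_p (1-c_p/p^{2n})$.
\end{enumerate}
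\end{theorem}

\begin{theorem}[Squarefree values over {$\F_q[t]$}]
\label{Fqttheorem}
If $A=\F_q[t]$ and $f \in A[x_1,\dots,x_n]$ is squarefree in $K[x_1,\dots,x_n]$, then $\mu(\calS_f)=\prod_\pp (1-c_\pp/|\pp|^{2n})$.
\end{theorem}

These are Theorem~3.1, Theorem~3.2 with Corollary~3.3, and Theorem~3.4 of~\cite{poonen}. All three will be proved through Lemma~\ref{truncation}, so each density is positive unless a local factor is zero.

\begin{rem}
The proof of~\cite[Lemma~6.2]{poonen} passes to an irreducible factor of $f$ and takes its degree in $x_n$ to be positive. It therefore uses the hypothesis of~(i). For $n \le 2$ this hypothesis can be dropped, because $\mu_n$ is then one of the iterated limits covered by~(ii).

Suppose that, for all $n$, (i) held whenever $x_n$ appears in $f$. Given any squarefree $g(x_1,\dots,x_{n-1})$, we could apply it to $f=g \cdot (1+x_n g)$. Call an integer \emph{$M$-bad} if it is not squarefree but is divisible by no $p^2$ with $p<M$. The formula for $\mu_n(\calS_f)$ says that the $\uppermu_n$-density of the $a$ with $f(a)$ $M$-bad tends to $0$ as $M \to \infty$. The two factors of $f$ have coprime values. So if $g(\hat a)$ is $M$-bad, then $f(a)$ is $M$-bad for a set of $a_n$ of density at least $\prod_p(1-p^{-2})>1/2$. The $\uppermu$-density of such $\hat a$ would thus tend to $0$, giving the predicted value of $\mu(\calS_g)$ for every $g$. This is the strengthening left open in the remark after~\cite[Lemma~6.2]{poonen}, and we do not prove it. (We recall the same correction of the hypothesis from Poonen's online list of errata, but have not rechecked the entry.)
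\end{rem}

\section{Prime divisors of values}
\label{weightsection}

In this section and the next, $M \ge 2$ and $B_1,\dots,B_n \ge M$. Implied constants may depend on $A$ and on the given polynomials, but not on $M$ or the $B_i$. We use three elementary facts.

\begin{enumerate}
\item[(a)] We have $\sum_{|\pp| \ge M} |\pp|^{-2}=O(1/M)$. For $\F_q[t]$, note that at most $q^k$ primes have $|\pp|=q^k$.
\item[(b)] Let $u$ be uniform in $\BOX(B)$, where $B \ge 2$, and let $g \in A[x]$ have degree at most $d$. If $g \ne 0$, then $g(u)=0$ with probability at most $2d/B$. If $g$ is nonzero modulo $\pp$, then $\pp \mid g(u)$ with probability at most $2d/\min(|\pp|,B)$. Indeed, there are at most $d$ roots in either case; a single element has probability at most $2/B$, and a class modulo $\pp$ has probability at most $2/\min(|\pp|,B)$.
\item[(c)] Let $R$ be a fixed polynomial, and let $B \ge 2$ be at least as large as every $B_i$. A nonzero value $R(a)$ has $O(1)$ prime divisors with $|\pp|>B$, because $|R(a)|=O(B^{\deg R})$.
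\end{enumerate}

Define $W(0):=1$, and for nonzero $r \in A$ define
$$W(r) := \min\Bigl(1, \sum_{\pp \mid r,\ |\pp| \ge M} \frac{1}{|\pp|}\Bigr).$$

\begin{lemma}
\label{weight}
If $R \in A[x_1,\dots,x_n]$ is nonzero, then $\E\, W(R(a))=O(1/M)$.
\end{lemma}

\begin{proof}
For $n=0$ this holds because $R$ has finitely many prime divisors. For $n \ge 1$, number the variables so that $B:=B_n$ is the longest side. Let $d$ and $L$ be the degree and leading coefficient of $R$ as a polynomial in $x_n$. By induction, it is enough to prove that for each fixed $\hat a$, the average over $a_n$ satisfies
$$\E_{a_n} W(R(a)) \le W(L(\hat a)) + O(1/M).$$

This is clear if $L(\hat a)=0$. Otherwise $R(a)=0$ with probability $O(1/B)$, by~(b). When $R(a) \ne 0$, we sort its prime divisors with $|\pp| \ge M$ into three groups. Those dividing $L(\hat a)$ are accounted for by $W(L(\hat a))$. Those with $|\pp|>B$ contribute $O(1/B)$, by~(c). For the others, $|\pp| \le B$ and $R(\hat a,x_n)$ is nonzero modulo $\pp$. By (b) and~(a), their average contribution is at most
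$$\sum_{M \le |\pp| \le B} \frac{1}{|\pp|} \cdot \frac{2d}{|\pp|} = O(1/M).$$
Since $B \ge M$, the inequality follows.
\end{proof}

\section{Relatively prime values}
\label{coprimesection}

For a finite set $\calF \subset A[x_1,\dots,x_n]$, put
$$\calQ_{\calF,M} := \{\, a \in A^n : \text{some $\pp$ with $|\pp| \ge M$ divides $f(a)$ for all $f \in \calF$} \,\}.$$

\begin{lemma}
\label{commonprime}
If $\calF$ has gcd $1$ in $K[x_1,\dots,x_n]$, then $\Prob(\calQ_{\calF,M})=O(1/M)$. In particular, $\uppermu(\calQ_{\calF,M})=O(1/M)$.
\end{lemma}

\begin{proof}
For $n=0$, the set $\calF$ contains a nonzero constant, so $\calQ_{\calF,M}$ is empty for large $M$. For $n \ge 1$, again let $B:=B_n$ be the longest side, and let $d \ge 1$ bound the degrees of the members of $\calF$.

Regard these members as polynomials in $x_n$, and let $\calC$ be the set of all their coefficients. Then $\calC$ has gcd~$1$ in $K[x_1,\dots,x_{n-1}]$. By Gauss's Lemma, $\calF$ has gcd~$1$ in the principal ideal domain $K(x_1,\dots,x_{n-1})[x_n]$. Clearing denominators in a B\'ezout relation gives a nonzero $R \in A[x_1,\dots,x_{n-1}]$ in the ideal of $A[x_1,\dots,x_n]$ generated by $\calF$.

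Fix $\hat a \notin \calQ_{\calC,M}$. We claim that
$$\Prob_{a_n}(a \in \calQ_{\calF,M}) \le 2d\, W(R(\hat a)) + O(1/M).$$
We may suppose that $W(R(\hat a))<1$, and in particular that $R(\hat a) \ne 0$. A prime dividing every $f(a)$ divides $R(\hat a)$. Also, for each $\pp$ with $|\pp| \ge M$, some $f(\hat a,x_n)$ is nonzero modulo $\pp$, because $\hat a \notin \calQ_{\calC,M}$. So (b) and~(c) bound the probability by
$$\sum_{\pp \mid R(\hat a),\ |\pp| \ge M} \frac{2d}{\min(|\pp|,B)} \le 2d\, W(R(\hat a)) + O(1/B),$$
as claimed. Averaging over $\hat a$ gives
$$\Prob(\calQ_{\calF,M}) \le \Prob(\hat a \in \calQ_{\calC,M}) + 2d\, \E\, W(R(\hat a)) + O(1/M).$$
This is $O(1/M)$, by induction and Lemma~\ref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coprimetheorem}]
Take $\Omega_\pp=\{\, a : \pp \mid f(a) \text{ and } \pp \mid g(a) \,\}$ in Lemma~\ref{truncation}, and apply Lemma~\ref{commonprime} to $\{f,g\}$.
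\end{proof}

\section{Radicals of values}
\label{radicalsection}

Let $z(G)$ denote the number of distinct complex roots of a polynomial $G$.

\begin{lemma}
\label{radical}
Suppose that the $abc$ conjecture holds. If $G \in \Z[x]$ is nonconstant and $\epsilon>0$, then
$$\rad G(m) \gg_{G,\epsilon} m^{z(G)-1-\epsilon}$$
for all large positive integers $m$.
\end{lemma}

\begin{proof}
Call $G$ \emph{good} if this holds for every $\epsilon>0$.

\medskip
\noindent\emph{Step 1. For $k \ge 1$, the polynomial $P_k:=x(x+1)\cdots(x+k)$ is good.}

Write $\prod_{j=0}^k (m+j)^{(-1)^j \binom{k}{j}}=a/c$ with $a,c$ coprime positive integers. The logarithm of this number is $(-1)^k$ times the $k$th finite difference of $\log x$ at $m$. By the mean value theorem for finite differences, it equals $-(k-1)!\,\xi^{-k}$ for some $\xi>m$. So $b:=c-a$ satisfies $0<b \ll c\,m^{-k}$, and the $abc$ conjecture gives
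$$c^{1-\epsilon} \ll \rad(abc) \le b \rad P_k(m) \ll c\, m^{-k} \rad P_k(m).$$
Since $c \le (m+k)^{2^k}$, we get $\rad P_k(m) \gg m^{k-2^k\epsilon}$ for every $\epsilon>0$.

\medskip
\noindent\emph{Step 2. If $H$ is good and vanishes at the roots of $G$, then $G$ is good.}

Let $h \in \Z[x]$ be the product of the distinct nonconstant irreducible factors of $H$ that do not divide $G$. It has degree $z(H)-z(G)$. A prime dividing $H(m)$ divides $h(m)$, $G(m)$, or the content of $H$. Hence $\rad H(m) \ll m^{z(H)-z(G)} \rad G(m)$.

\medskip
\noindent\emph{Step 3. Let $\phi \in \Z[x]$ have degree $s \ge 1$ and positive leading coefficient. If $H$ is good and $H \circ \phi$ vanishes at the roots of $\phi'$, then $H \circ \phi$ is good.}

The fibers of $\phi$ over the roots of $H$ contain $s\,z(H)$ points, counted with multiplicity. A point of multiplicity $e$ is a root of $\phi'$ of order $e-1$, and all roots of $\phi'$ occur. Thus $z(H \circ \phi)=s\,z(H)-(s-1)$, that is,
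$$z(H \circ \phi)-1 = s\,(z(H)-1).$$
Now apply the bound for $H$ at the integer $\phi(m) \asymp m^s$.

\medskip
\noindent\emph{Step 4. Every $G$ is good.}

We induct on the number $s$ of distinct roots of $G$ outside $\Q$. If $s=0$, choose an increasing linear $\phi \in \Z[x]$ sending the roots of $G$ into $\{0,-1,\dots,-k\}$ for some $k \ge 1$, and take $H=P_k$.

If $s>0$, choose $\phi \in \Z[x]$ of degree $s$, with positive leading coefficient, vanishing at those $s$ roots. The values of $\phi$ at the roots of $G\phi'$ form a finite Galois-stable set, so they are the roots of some $H \in \Z[x]$. Since $\phi$ sends every root of $G$ into $\Q$, at most $\deg \phi'=s-1$ distinct roots of $H$ lie outside $\Q$. So $H$ is good by induction.

In both cases $H \circ \phi$ is good by Step~3, and then $G$ is good by Step~2.
\end{proof}

\section{Squarefree values over $\Z$}
\label{Zsection}

We assume the $abc$ conjecture throughout this section. For $g \in \Z[x]$, put
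$$\calU_{g,M} := \{\, m \ge 1 : \text{$p^2 \mid g(m)$ and $p \nmid g'(m)$ for some prime $p \ge M$} \,\}.$$

\begin{lemma}
\label{oneline}
Every $g \in \Z[x]$ of degree at most $d$ satisfies $\uppermu(\calU_{g,M}) \le d \sum_{p \ge M} p^{-2}$.
\end{lemma}

\begin{proof}
The set is empty if $g$ is constant. Otherwise we count its elements $m \le B$. Modulo $p$, the polynomial $g$ has at most $d$ roots at which $g'$ is nonzero, and each lifts to exactly one root modulo $p^2$. So the primes with $M \le p \le B^{2/3}$ account for at most
$$\sum_{M \le p \le B^{2/3}} d\,(B/p^2+1) \le dB \sum_{p \ge M} p^{-2} + dB^{2/3}$$
values of $m$.

Now let $p>B^{2/3}$, and factor $g$ into irreducibles in $\Z[x]$. If $p$ divided a constant factor, or the values at $m$ of two factors, it would divide $g'(m)$. So each remaining $m$ lies in
$$\calE_h := \{\, m \ge 1 : \text{$p^2 \mid h(m)$ for some prime $p>m^{2/3}$} \,\}$$
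for some nonconstant irreducible factor $h$ of $g$. We finish by showing that $\mu(\calE_h)=0$.

Let $e=\deg h$ and fix $k \ge 1$. The irreducible polynomials $h(x)$ and $h(x+k)$ are not proportional, so their product $G$ has $2e$ distinct roots. By Lemma~\ref{radical}, $\rad G(m) \gg m^{2e-5/4}$. But if $m$ is large and both $m$ and $m+k$ lie in $\calE_h$, then
$$\rad G(m) \le \frac{|h(m)|}{m^{2/3}} \cdot \frac{|h(m+k)|}{m^{2/3}} \ll m^{2e-4/3}.$$
Hence each difference $k$ occurs only finitely often in $\calE_h$. So $\calE_h$ is finite or its gaps tend to infinity, and its density is~$0$.
\end{proof}

Here and in the next section, put
$$\calT_{f,M} := \{\, a \in A^n : \text{$\pp^2 \mid f(a)$ for some $\pp$ with $|\pp| \ge M$} \,\}.$$

\begin{proof}[Proof of Theorem~\ref{Ztheorem}]
By Lemma~\ref{truncation}, it is enough to show that the relevant upper density of $\calT_{f,M}$ is $O(1/M)$.

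(i) The set $\calF=\{f,\del f/\del x_n\}$ has gcd~$1$ in $\Q[x_1,\dots,x_n]$. Indeed, since $f$ is squarefree, a common irreducible factor $h$ would divide $\del h/\del x_n$, and so would not involve $x_n$.

If a point $a$ of the box lies in $\calT_{f,M}$ but not in $\calQ_{\calF,M}$, then $a_n \in \calU_{g,M}$ for $g(x)=f(\hat a,x)$. While $B_1,\dots,B_{n-1}$ are fixed there are only finitely many $\hat a$, and Lemma~\ref{oneline} applies to each of them as $B_n \to \infty$. Together with Lemma~\ref{commonprime}, this gives
\begin{equation}
\label{tail}
\uppermu_n(\calT_{f,M}) \le \uppermu(\calQ_{\calF,M}) + (\deg f) \sum_{p \ge M} p^{-2} = O(1/M).
\end{equation}

(ii) After renumbering the variables, it suffices to treat the iterated limit with $\sigma$ the identity. Write $f=c f_1 \cdots f_r$, with $c \in \Z$ and with the $f_i \in \Z[x_1,\dots,x_n]$ nonconstant, irreducible and pairwise coprime. For $M>|c|$,
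$$\calT_{f,M} \subseteq \bigcup_i \calT_{f_i,M} \ \cup\ \bigcup_{i<j} \calQ_{\{f_i,f_j\},M}.$$
Lemma~\ref{commonprime} handles the second union. If $x_k$ is the last variable appearing in $f_i$, then $\Prob(\calT_{f_i,M})$ depends only on $B_1,\dots,B_k$. Its iterated $\limsup$ is therefore at most the $\uppermu_k$-density of the corresponding subset of $\Z^k$. This is $O(1/M)$, by~\eqref{tail} in $k$ variables.
\end{proof}

\section{Squarefree values over $\F_q[t]$}
\label{Fqtsection}

Now $A=\F_q[t]$, and $p$ is its characteristic. Write $x=(x_1,\dots,x_n)$, take new variables $v=(v_1,\dots,v_n)$, and put
$$D := \frac{\del f}{\del t} + \sum_{i=1}^n v_i \frac{\del f}{\del x_i} \in A[x,v].$$
By the chain rule, the derivative of $f(a) \in \F_q[t]$ is $D(a,da/dt)$.

\begin{lemma}
\label{derivative}
If $f \in A[x]$ is squarefree in $K[x]$, then $f$ and $D$ have gcd~$1$ in $K[x,v]$.
\end{lemma}

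\begin{proof}
A common irreducible factor $h$ divides $f$, so it does not involve $v$. Scale it to be irreducible in $\F_q[t,x]$. Since it divides $D$, it divides all $n+1$ partial derivatives of $f$, and by Gauss's Lemma it does so in $\F_q[t,x]$. As $h^2 \nmid f$, the product rule shows that $h$ divides each of its own partial derivatives. For reasons of degree these all vanish. Then $h$ is a $p$th power in $\F_q[t,x]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Fqttheorem}]
Take $np$ variables $y=(y_{ij})$, and let $F,G \in A[y]$ be obtained from $f,D$ by substituting
$$x_i = \sum_{j=0}^{p-1} t^j y_{ij}^p, \qquad v_i = \sum_{j=1}^{p-1} j\,t^{j-1} y_{ij}^p.$$
These $2n$ linear forms in the $y_{ij}^p$ are independent over $K$, as the terms with $j=0,1$ show. So $K[\dots,y_{ij}^p,\dots]$ is a polynomial ring over $K[x,v]$, and $K[y]$ is a free $K[x,v]$-module. By Lemma~\ref{derivative}, multiplication by $D$ is injective on $K[x,v]/(f)$. By freeness, multiplication by $G$ is injective on $K[y]/(F)$. Thus $F$ and $G$ have gcd~$1$ in $K[y]$.

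Each $a_i \in A$ can be written uniquely as $\sum_{j=0}^{p-1} t^j b_{ij}^p$ with $b_{ij} \in A$. The nonzero terms have distinct degrees, so $|a_i| \le B_i$ exactly when $|b_{ij}| \le (B_i/q^j)^{1/p}$ for all $j$. Hence $a \mapsto b$ is a bijection from our box onto a box in $A^{np}$, whose sides tend to infinity with the $B_i$.

Under this bijection, $F(b)=f(a)$ and $G(b)$ is the derivative of $f(a)$. So if $\pp^2 \mid f(a)$, then $\pp$ divides both $F(b)$ and $G(b)$. By Lemma~\ref{commonprime},
$$\uppermu(\calT_{f,M}) \le \uppermu(\calQ_{\{F,G\},M}) = O(1/M),$$
and Lemma~\ref{truncation} gives the theorem.
\end{proof}

\end{document}
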